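\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\findemo}{\hfill $\Box$ \vspace{1.5ex}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\begin{document}
\title{TRIGONAL PATCHWORKS CAN BE MADE CONVEX}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bertrand and Brugall\'e proved, by surgery on \textit{dessins d'enfants}, that
Viro's patchworking of real trigonal curves does not need a convex subdivision.
We give a short elementary proof of their theorem. Any trigonal patchwork becomes
convex after a modification of the lowest strip of its Newton polygon, which
changes neither the isotopy type of the curve nor its position with respect to
the pencil of lines. The curve is then given by an ordinary Viro polynomial.
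\end{abstract}

\setlength{\parindent}{0mm}
\setlength{\parskip}{1ex}

\section{Introduction}

Viro's patchworking (\cite{V1}, \cite{V2}) builds a real algebraic curve out of
simpler ones, whose Newton polygons form a subdivision $\tau$ of a lattice
polygon. Many constructions related to Hilbert's sixteenth problem rest on it.
The topological gluing makes sense for every $\tau$. To write an equation for the
result, however, one needs a convex piecewise-linear function having the polygons
of $\tau$ as its domains of linearity. When there is such a function, the
subdivision and the patchwork are called convex.

J.~A.~De Loera and F.~J.~Wicklin examined in \cite{DW} what remains true without
convexity, and I.~Itenberg and E.~Shustin showed in \cite{IS} that the gluing
still produces pseudoholomorphic curves. These do not always behave like
algebraic ones. Their position with respect to the pencil of lines of a ruled
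surface (\cite{BB2}), or with respect to the coordinate axes of $\RR P^2$
(\cite{O2}), may be algebraically unrealizable.

For trigonal curves in the rational ruled surface $\Sigma_n$, B.~Bertrand and
E.~Brugall\'e proved in \cite{BB} that every patchwork is realized by an
algebraic curve, together with its position with respect to the pencil. They use
the real dessins d'enfants of \cite{O1} and \cite{NSV}. A signed dessin is built
for each portion of the patchwork, the dessins are glued by a list of local
surgeries, and the Riemann existence theorem provides the curve. We know of no
other proof.

In this article we show that their theorem has a more elementary reason:
\textit{every trigonal patchwork can be replaced by a convex one describing the
same curve}.

The argument runs as follows. We cross the subdivision from left to right. To
construct a convex function, it is enough to find a walk in a quadrant of $\RR^2$
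whose steps have prescribed directions. Only one configuration can prevent this.
It contains a trapezoid standing on the horizontal axis, whose bottom side is
longer than its top side. We cut this trapezoid anew into parallelograms and two
triangles, which removes the obstruction, and we choose the new coefficients by
Lagrange interpolation. Rouch\'e's theorem then locates the vertical tangents of
the resulting Viro polynomial.

The sign arrays and the left-to-right order on polygons are taken from \cite{BB},
where the idea of cutting the curve along the pencil is traced to \cite{IS}. None
of the lemmas of \cite{BB} is used. Our walks are a form of the familiar duality
between convex subdivisions and tropical curves (see \cite{Mi}). The position of
a convex patchwork with respect to the pencil was studied by L.~L\'opez de
Medrano \cite{Lop}, and we prove the case we need (Proposition~\ref{realize}).
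What is new is Lemma~\ref{walk} and Proposition~\ref{repair}.

\vspace{1ex}
\textbf{Organization of this article}

Sections \ref{defs}, \ref{sweeps} and \ref{array} contain the definitions and the
statements. The main one is Theorem~\ref{main}. Section~\ref{walks} gives a
criterion for convexity, and section~\ref{strip} modifies an arbitrary patchwork
so that the criterion applies. The proofs are completed in section~\ref{proof},
and section~\ref{last} comments on the scope of the method.

\vspace{1ex}
\textbf{Notation}

We fix $n\ge1$ and denote by $\Delta$ the triangle with vertices $(0,0)$, $(0,3)$
and $(3n,0)$. The \textit{height} of a point is its ordinate. The \textit{rows}
of a polynomial in $X$ and $Y$ are its coefficients as a polynomial in $Y$. Its
\textit{discriminant} is taken with respect to $Y$, after division by the largest
possible power of $Y$. In degree one, the discriminant is $1$.

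\section{Trigonal curves and trigonal patchworks}\label{defs}

\subsection{Sign array of a curve}

In standard coordinates, a real trigonal curve in $\Sigma_n$ has an equation
$$Y^3+a_1(X)Y^2+a_2(X)Y+a_3(X),\qquad a_j\in\RR[X],\quad \deg a_j\le jn .$$
Its discriminant $D$ has degree at most $6n$. Put
$Q=a_3-\frac13a_1a_2+\frac2{27}a_1^3$. Over a root of $D$, the polynomial $Q$
vanishes only if the root in $Y$ is triple. Otherwise, over a real root of $D$,
its sign tells whether the double root lies above or below the simple one.

The curve is \textit{$\mathcal L$-nonsingular} if it is nonsingular and every
fiber of $\Sigma_n$ contains at least two of its points. This holds as soon as
$D$ has $6n$ distinct roots: the fiber at infinity is then transverse, and a
singular point or a triple root would give a multiple root of $D$. In this case,
let $x_1<\dots<x_l$ be the real roots of $D$. The \textit{sign array} of the
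curve is $[\sigma_0,\sigma_1\ldots\sigma_l]$, where $\sigma_0$ is the sign of $D$
near $-\infty$ and $\sigma_i$ is the sign of $Q(x_i)$. It encodes the position of
the real curve with respect to the pencil $\mathcal L$ of real fibers.

\subsection{Patchworks}

A \textit{trigonal patchwork} $\Pi$ of degree $n$ consists of a subdivision
$\tau$ of $\Delta$ into convex lattice polygons meeting along common faces, and
of real numbers $c_{pq}$ attached to the lattice points of $\Delta$. These
numbers are nonzero at the vertices of $\tau$, and $c_{03}=1$. Each face $\delta$
of $\tau$ carries the polynomial $C_\delta=\sum_{(p,q)\in\delta}c_{pq}X^pY^q$,
and we speak of the rows and of the discriminant of $\delta$. The two hypotheses
of \cite[Section 3]{BB} are the following, the second being stated in the
geometric form given there.

\begin{enumerate}
\item[(1)] For each face $\delta$, the curve $C_\delta=0$ is nonsingular in
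$(\CC^*)^2$.
\item[(2)] For each polygon $\delta$, the vertical tangencies of $C_\delta=0$ in
$(\CC^*)^2$ are ordinary, and there is none on the toric divisors of the
horizontal edges of $\delta$.
\end{enumerate}

By (1), the discriminant of a non-horizontal edge is a nonzero monomial. Since a
fiber contains at most one tangency, (1) and (2) also give the following.

\begin{enumerate}
\item[$(*)$] In $\CC^*$, the discriminant of a polygon has only simple roots. So
does a row carried by a horizontal edge of this polygon, and such a row has no
root in $\CC^*$ in common with the adjacent row.
\end{enumerate}

If $C_\delta=a_2Y+a_3$, then $(*)$ is equivalent to (1) for $\delta$ and its
faces, and it implies (2) for $\delta$. Indeed, a common simple root $x$ of $a_2$
and $a_3$ gives the singular point $(x,-a_3'(x)/a_2'(x))$, and in the absence of
common roots the curve is the graph of $-a_3/a_2$.

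The \textit{chart} of a polynomial with Newton polygon $\delta$ is obtained from
the moment map
$$(x,y)\mapsto\frac{\sum x^py^q\,(p,q)}{\sum x^py^q},
\qquad (p,q)\in\delta\cap\mathbb Z^2,$$
which identifies the positive quadrant with the interior of $\delta$. One extends
this map to $(\RR^*)^2$ by the reflections in the axes, and takes the closure of
the image of the real curve. We write $Ch(\Pi)$ for the union of the charts of
the polygons of $\Pi$. It lies in the union $\Delta^*$ of the four reflected
copies of $\Delta$.

\begin{thm}[{\cite[Theorem 3.4]{BB}}]\label{charts}
If a trigonal patchwork $\Pi$ of degree $n$ satisfies (1), then $Ch(\Pi)$ is
isotopic in $\Delta^*$ to the chart of a real algebraic trigonal curve in
$\Sigma_n$.
\end{thm}

\section{Sweeping a subdivision}\label{sweeps}

A \textit{path} is a chain of non-horizontal edges of $\tau$ descending from
$(0,3)$ to the base of $\Delta$. A \textit{column} is a maximal family of
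polygons stacked along common horizontal edges. A column has a single highest
point, its \textit{apex}, and it ends at a vertex or on the base.

\begin{defi}
A sweep is a sequence of paths $\gamma_0,\dots,\gamma_k$, going from the vertical
side of $\Delta$ to its hypotenuse, in which $\gamma_i$ is obtained from
$\gamma_{i-1}$ by replacing the left side of a column $\Phi_i$ by its right side.
\end{defi}

Sweeps exist. Indeed, suppose that a descending chain of edges branches off to
the right of a path $\gamma$ at some vertex. Then this vertex is the apex of a
column whose upper left edge is in $\gamma$. If $\gamma$ is not the hypotenuse,
then the hypotenuse branches off somewhere, so there is such a column. Take the
one with the lowest apex. By the same observation its left side never leaves
$\gamma$, so we can move $\gamma$ across it.

This rule gives the order of \cite[Section 5]{BB}, where the columns reduced to a
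triangle of height $1$ are then dropped from the list. They will contribute no
sign. Our arguments apply to any sweep, and from now on we fix one.

Let $x=g_i(y)$ be the equation of $\gamma_i$. For $1\le i\le k$, the
\textit{block} $R_i$ is the set
$$R_i=\{(x,y)\in\Delta\mid g_{i-1}(y)\le x\le g_i(y)\}.$$
It is a stack of \textit{pieces}, namely the polygons of $\Phi_i$ and the edges
common to $\gamma_{i-1}$ and $\gamma_i$. We say that $R_i$ is \textit{cut} at
height $q\in\{1,2\}$ if two of its pieces meet at this height, and that it is
\textit{split} if it is cut at both heights. The rows $a_1,a_2,a_3$ of the block
are defined by
$$\sum_{(p,q)\in R_i}c_{pq}X^pY^q=Y^3+a_1(X)Y^2+a_2(X)Y+a_3(X).$$

\section{Reading a sign array on a patchwork}\label{array}

Suppose that $\Pi$ satisfies (1) and (2). The top piece of $R_i$ carries a monic
cubic in $Y$, whose polynomial $Q$ we denote by $Q_i$. In particular
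$Q_i=\frac2{27}a_1^3$ if $R_i$ is cut at height $2$. A number $x\in\RR^*$
contributes signs to the block $R_i$ in three cases, which exclude one another
by $(*)$.

\begin{enumerate}
\item[(a)] If $x$ is a root of the discriminant of a piece, it contributes the
sign of $Q_i(x)$.
\item[(b)] If $R_i$ is cut at height $1$, $a_2(x)=0$ and $a_1(x)a_3(x)>0$, it
contributes the pair $\sigma,\sigma$, where $\sigma$ is the sign of $a_1(x)$.
\item[(c)] If $R_i$ is cut at height $2$, $a_1(x)=0$ and $a_2(x)>0$, it
contributes the pair $\sigma,-\sigma$, where $\sigma$ is the sign of the
derivative $a_1'(x)$.
\end{enumerate}

In case (a) we have $Q_i(x)\ne0$. Indeed, either the top cubic has a multiple
root which is not triple, or $R_i$ is cut at height $2$ and $a_1(x)\neq0$.

Let $S_i^-$ and $S_i^+$ be the lists of signs contributed by the negative and by
the positive numbers, in increasing order of $x$. Let $\sigma_0$ be the sign at
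$X=1$ of the product of the discriminants of the edges of the hypotenuse.

\begin{defi}\label{defarray}
The sign array of $\Pi$ is
$[\sigma_0,\,S_k^-\ldots S_1^-\,S_1^+\ldots S_k^+]$.
\end{defi}

\textbf{Remark : }this is the array of \cite[Section 6]{BB}, where the sign of
$a_1$ is expressed by counting its roots. Two details of that text have to be
read as above. The pair in (c) is written there in the order met when moving away
from $0$, so it must be reversed for $x<0$. Also, the discriminant giving
$\sigma_0$ must be taken edge by edge. To see that these readings are forced,
take $n=1$ and cut $\Delta$ into three horizontal strips, with $a_1=c(X+1)$,
$a_2=c(X-1)(X-2)$, $a_3=X^3+1$ and $c>0$. The array is $[+,+-++++]$. Without the
reversal it would be $[+,-+++++]$, which describes a curve of genus one with more
than two components. For $c=3$ the whole hypotenuse carries $(Y+X)^3$, whose
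discriminant has no sign.

\begin{thm}[{\cite[Theorem 6.2]{BB}}]\label{main}
If a trigonal patchwork of degree $n$ satisfies (1) and (2), then its sign array
is the sign array of an $\mathcal L$-nonsingular real algebraic trigonal curve in
$\Sigma_n$.
\end{thm}

\section{Convex functions and walks in a quadrant}\label{walks}

\subsection{Walks}

The \textit{slopes} of a path $x=g(y)$ are
$$m_1=g(2)-g(3),\qquad m_2=g(1)-g(2),\qquad m_3=g(0)-g(1),$$
and its \textit{bend} is the vector $(m_1-m_2,\,m_2-m_3)$. The coordinates of the
bend are the second differences of $-g$ at $2$ and at $1$. Accordingly, we attach
the first coordinate of $\RR^2$ to height $2$ and the second one to height $1$.
Let $w_i$ be the bend of $\gamma_i$.

\begin{lemma}\label{signs}
Let $q\in\{1,2\}$, and consider the coordinate attached to height $q$.
\begin{enumerate}
\item[(i)] If $R_i$ is not cut at height $q$, this coordinate is $\ge0$ for $w_i$
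and $\le0$ for $w_{i-1}$. It vanishes exactly when the path has no vertex of
$\tau$ at height $q$.
\item[(ii)] For $0<i<k$, this coordinate of $w_i$ is positive if $R_{i+1}$ is cut
at height $q$ and $R_i$ is not, negative if $R_i$ is and $R_{i+1}$ is not, and
zero if neither is.
\end{enumerate}
\end{lemma}
\textit{Proof : }In (i), near height $q$, the two paths are the right and left
sides of one convex piece, and a vertex of $\tau$ lying on a piece is a corner of
it. Part (ii) follows, since a cut in $R_i$ or $R_{i+1}$ gives a vertex on
$\gamma_i$.\findemo

Let $K=\RR_{>0}^2$. Let $K_i$ be the set of points of $\RR_{\ge0}^2$ whose
nonzero coordinates are exactly those attached to the cuts of $R_i$. Thus $K_i=K$
if $R_i$ is split. Otherwise $K_i$ is an open half-axis or the origin.

\begin{defi}
A walk for the sweep is a sequence of points $z_i\in K_i$, $1\le i\le k$, such
that $z_{i+1}=z_i+\ell_iw_i$ with $\ell_i>0$ for $1\le i<k$.
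\end{defi}

Given a walk, let $\phi_1$ be the function on $[0,3]$ which is affine between
consecutive integers, vanishes on $[2,3]$, and has the coordinates of $z_1$ as
second differences at $2$ and $1$. Define on $\Delta$
$$\lambda_i(x,y)=\phi_1(y)+\sum_{j=1}^{i-1}\ell_j\,(x-g_j(y)),
\qquad \lambda=\max_{1\le i\le k}\lambda_i .$$
Then $\lambda_i=T_ix+\phi_i(y)$, where $T_1<\dots<T_k$, $\phi_i(3)=0$, and the
second differences of $\phi_i$ are the coordinates of $z_i$.

\begin{lemma}\label{lift}
The equality $\lambda=\lambda_i$ holds exactly on $R_i$. The function $\lambda$
is convex, and its domains of linearity are the polygons of $\tau$.
\end{lemma}
\textit{Proof : }The difference $\lambda_{j+1}-\lambda_j$ has the sign of
$x-g_j(y)$, and $g_0\le g_1\le\dots\le g_k$. This gives the first assertion.
Since $z_i\in K_i$, the function $\phi_i$ is convex and breaks exactly at the
cuts of $R_i$. So $\lambda_i$ is a maximum of affine functions $L_\delta$, one
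for each piece $\delta$ of $R_i$, and $\lambda_i=L_\delta$ exactly on the
horizontal strip spanned by $\delta$. Hence $\lambda$ is convex, and
$\lambda=L_\delta$ exactly on $\delta$.\findemo

\subsection{Existence of a walk}

A \textit{run} is a maximal sequence $R_{r+1},\dots,R_s$ of consecutive split
blocks, with $r<s$. It lies between the paths $\gamma_r$ and $\gamma_s$.

\begin{defi}
The run is flared if $w_r\in K$ and $-w_s\in K$. A flared run is adjusted if the
coordinates of $w_{r+1}$ have signs $(+,0)$ and those of $w_{s-1}$ have signs
$(-,+)$.
\end{defi}

Note that an adjusted run has $r+1<s-1$.

\begin{lemma}\label{walk}
If all flared runs are adjusted, then the sweep has a walk.
\end{lemma}
\textit{Proof : }We use Lemma~\ref{signs}(ii) throughout. If $K_{i+1}=K$, a short
enough step from any point of $K_i$ lands in $K_{i+1}$. The same holds backwards
if $K_i=K$. This takes care of a run containing $R_1$ or $R_k$, once the rest of
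the walk is built.

It remains to walk from $K_r$ to $K_{s+1}$ whenever $R_r$ and $R_{s+1}$ are not
split and all blocks between them are. One such partial walk is enough, whatever
its endpoints. Indeed $K_r$ is a half-axis or the origin, so a dilation brings
the starting point to the end of the preceding partial walk. There are three
cases.

\begin{itemize}
\item \textit{There is no block in between, that is, $r=s$.} A point of $K_r$ has
at most one nonzero coordinate. If it has one which must vanish on $K_{r+1}$,
this coordinate decreases along $w_r$, and we stop when it reaches $0$. Otherwise
we take a short step.

\item \textit{The run is not flared.} Suppose that $-w_s\notin K$. The case
$w_r\notin K$ is the same, read backwards. A coordinate which vanishes on
$K_{s+1}$ is negative for $w_s$. So there is exactly one such coordinate, and the
other coordinate of $w_s$ is nonnegative. We reach a point $z_s\in K$ by short
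steps, and the half-line from $z_s$ directed by $w_s$ meets $K_{s+1}$.

\item \textit{The run is flared and adjusted.} Choose $z_r\in K_r$ and
$z\in K_{s+1}$. The points $z_{r+1}=z_r+w_r$ and $z-w_s$ lie in $K$. Let $\rho$
be the open ray from the origin through $z-w_s$. A long step along the horizontal
vector $w_{r+1}$, followed by short steps, leads to a point $z_{s-1}\in K$
strictly below $\rho$. As $w_{s-1}$ points up and to the left, the next step can
be stopped on $\rho$, at a point $z_s=\ell(z-w_s)$ with $\ell>0$. Then
$z_s+\ell w_s=\ell z$ lies in $K_{s+1}$.\findemo
\end{itemize}

\section{Modifying the lowest strip of a patchwork}\label{strip}

\begin{prop}\label{repair}
Let $\Pi$ be a trigonal patchwork satisfying (1), with a sweep. Changing only
polygons contained in the strip $0\le y\le1$ and coefficients of height $0$, one
can obtain a trigonal patchwork $\Pi'$ satisfying (1), with a sweep, such that
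\begin{itemize}
\item all flared runs of $\Pi'$ are adjusted, and hence $\Pi'$ is convex,
\item if $\Pi$ satisfies (2), then so does $\Pi'$, and their sign arrays are
equal,
\item $Ch(\Pi')$ is isotopic to $Ch(\Pi)$.
\end{itemize}
\end{prop}
\textit{Proof : }Let $R_{r+1},\dots,R_s$ be a flared run. The bottom pieces of
its blocks fill the trapezoid $Z$ lying between $\gamma_r$ and $\gamma_s$ below
height $1$. We modify $\Pi$ in $Z$ without touching the top or the lateral sides
of $Z$. The flared runs can therefore be treated one after the other.

\textit{Step 1 : the subdivision.} Let $m_1,m_2,m_3$ be the slopes of $\gamma_r$
and $m_1',m_2',m_3'$ those of $\gamma_s$. They are integers, since both paths
have vertices at heights $1$ and $2$. The run is flared and
$m_1=g_r(2)\le g_s(2)=m_1'$, so
$$m_3<m_2<m_1\le m_1'<m_2'<m_3' .$$
For $r\le i\le s$, let $\gamma_i'$ agree with $\gamma_i$ above height $1$ and end
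with a segment of slope $m_2$. As $m_3<m_2<m_3'$, these parallel segments cut $Z$
into a lattice triangle, one parallelogram under each edge of the top side, and a
second triangle. This is the new subdivision of $Z$. The new sweep is
$$\dots,\gamma_r,\ \gamma_r',\dots,\gamma_s',\ \gamma_s,\dots$$
with repetitions deleted. A repetition $\gamma_{i-1}'=\gamma_i'$ occurs exactly
when $\Phi_i$ is a triangle of height $1$. Such blocks disappear, the other
blocks of the run keep their two upper pieces, and each of the two new triangles
gives a new block. All these blocks are split. The bends of $\gamma_r'$ and
$\gamma_s'$ are
$$(m_1-m_2,\,0)\qquad\mbox{and}\qquad(m_1'-m_2',\,m_2'-m_2),$$
so the new run is adjusted.

\textit{Step 2 : the coefficients.} Give the coefficient $1$ to the foot of
$\gamma_r'$, and treat the parallelograms from left to right. Consider one of
them, of width $d$ and with lower left corner $(e,0)$. It replaces a polygon
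carrying $a_2Y+a_3$. The row $a_2$ has $d$ roots in $\CC^*$, all simple, and
$a_3$ vanishes at none of them. We look for a new bottom row
$\tilde a_3=X^eb(X)$, where $b(0)\ne0$ has already been chosen.

Lagrange interpolation gives a real polynomial $b$ of degree at most $d$, with
this value at $0$, such that $\tilde a_3=a_3$ at the $d$ roots of $a_2$. After a
small perturbation fixing $b(0)$, the polynomial $b$ has degree exactly $d$ and
simple roots. The row $\tilde a_3$ is still nonzero at the $d$ roots of $a_2$,
and it has the sign of $a_3$ at the real ones.

The vertices of the two triangles now have nonzero coefficients, and we put $0$
at their other lattice points. Every new polygon has degree one in $Y$ and
satisfies $(*)$, hence (1) and (2).

\textit{Step 3 : the sign array.} Case (a) does not occur in a split block, and
cases (b) and (c) involve $a_3$ only through its signs at the nonzero real roots
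of $a_2$. These signs have been kept. In the blocks which were deleted or added,
$a_1$ and $a_2$ are monomials, so these blocks contribute nothing. Finally, the
only edge of the hypotenuse that can lie in $Z$ is its right side, so $\sigma_0$
is unchanged.

\textit{Step 4 : the charts.} The union of $Z$ and of its mirror image in the
horizontal axis is a disk. In this disk, $Ch(\Pi)$ is the concatenation from left
to right of the graphs of the functions $-a_3/a_2$ over $x>0$. It starts on the
left side and ends on the right side. At each positive root of a row $a_2$, it
leaves through the top or the bottom side and comes back at the mirror point. It
is thus a system of disjoint arcs.

The endpoints of these arcs depend only on the coefficients on the top and
lateral sides of $Z$. For given $a_2$, the side of exit at a root is determined
by the sign of $a_3$ there. So the arcs of $Ch(\Pi)$ and of $Ch(\Pi')$ join the
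same pairs of points, and they are isotopic relative to the boundary of the disk.
The same argument applies to $x<0$.\findemo

\begin{figure}[h]
\centering
\begin{tabular}{ccc}
\begin{tikzpicture}[scale=.65]
\fill[gray!20] (0,0)--(1,1)--(3,1)--(6,0)--cycle;
\draw (0,0)--(6,0)--(0,3)--cycle;
\draw (0,3)--(1,2)--(1,1)--(0,0) (1,2)--(3,1)--(6,0) (1,1)--(3,1);
\draw (1,1)--(6,0);
\end{tikzpicture}&
\begin{tikzpicture}[scale=.65]
\fill[gray!20] (0,0)--(1,1)--(3,1)--(6,0)--cycle;
\draw (0,0)--(6,0)--(0,3)--cycle;
\draw (0,3)--(1,2)--(1,1)--(0,0) (1,2)--(3,1)--(6,0) (1,1)--(3,1);
\draw (1,1)--(1,0) (3,1)--(3,0);
\end{tikzpicture}&
\begin{tikzpicture}[scale=.58]
\draw[gray] (0,3.4)--(0,0)--(4.6,0);
\draw[thick,->] (0,0)--(1,1);
\draw[thick,->] (1,1)--(4,1);
\draw[thick,->] (4,1)--(3,3);
\draw[thick,->] (2.92,3.08)--(-.08,.08);
\end{tikzpicture}
\\ a)&b)&c)
\end{tabular}
\caption{A flared run, its modification, and a walk}
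\label{fig}
\end{figure}

\textbf{Example : }In Figure~\ref{fig}a) we have $n=2$, and the interior vertices
are $(1,2)$, $(1,1)$ and $(3,1)$. A walk would go from the origin to the origin
with steps directed by $(1,1)$, $(1,-5)$ and $(-1,-1)$, which is impossible. In
the modified subdivision b), the directions are $(1,1)$, $(1,0)$, $(-1,2)$ and
$(-1,-1)$. The points $(0,0)$, $(1,1)$, $(4,1)$, $(3,3)$, $(0,0)$ form a walk,
shown in c).

\section{Proof of Theorems \ref{main} and \ref{charts}}\label{proof}

Only the convex case is left (compare \cite{Lop}).

\begin{prop}\label{realize}
Suppose that $\Pi$ satisfies (1) and (2) and that its sweep has a walk. Let
$\lambda$ be the function of Lemma~\ref{lift}. For small $t>0$, the polynomial
$$F_t=\sum c_{pq}\,t^{\lambda(p,q)}X^pY^q$$
defines an $\mathcal L$-nonsingular trigonal curve in $\Sigma_n$ whose sign array
is that of $\Pi$.
\end{prop}
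\textit{Proof : }We find roots of the discriminant of $F_t$ block by block, and
then check that we have found $6n$ of them.

\textit{Step 1 : rescaling.} Fix a block $R_i$, with rows $a_1,a_2,a_3$. Write
$z_i=(u,v)$ and $\phi_i(2)=-h$, so that $\phi_i(1)=u-2h$ and $\phi_i(0)=2u+v-3h$.
With $\alpha=t^u$ and $\beta=t^v$, we get
$$t^{3h}F_t(t^{-T_i}X,t^{-h}Y)=Y^3+b_1Y^2+\alpha b_2Y+\alpha^2\beta b_3,$$
where $b_j=\sum_pc_{p,3-j}\,t^{(\lambda-\lambda_i)(p,3-j)}X^p$. By
Lemma~\ref{lift}, $b_j$ tends to $a_j$ as $t\to0$. Up to positive factors, the
polynomials $D$ and $Q$ of $F_t$, evaluated at $t^{-T_i}X$, are
\begin{align*}
\mathcal D&=b_1^2b_2^2-4\alpha b_2^3-4\beta b_1^3b_3+18\alpha\beta b_1b_2b_3
-27\alpha^2\beta^2b_3^2,\\
\mathcal Q&=2b_1^3-9\alpha b_1b_2+27\alpha^2\beta b_3 .
\end{align*}
The number $\alpha$ tends to $0$ if $R_i$ is cut at height $2$, and equals $1$
otherwise. The same holds for $\beta$ and height $1$. Hence $\mathcal Q$ tends to
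$27Q_i$. The limit $D_i$ of $\mathcal D$ is the discriminant of the only piece if
there is no cut. If $R_i$ is cut at height $2$ only, at height $1$ only, or at
both, it is respectively
$$a_1^2(a_2^2-4a_1a_3),\qquad a_2^2(a_1^2-4a_2),\qquad a_1^2a_2^2 .$$
In all cases, \textit{$D_i$ is the product of the discriminants of the pieces and
of the squares of the rows at the cuts}.

\textit{Step 2 : the roots of $\mathcal D$ near a root $x\in\CC^*$ of $D_i$.}
Suppose first that $x$ is a root of the discriminant of a piece. By $(*)$ it is a
simple root of $D_i$. So $\mathcal D$ has one root near $x$, which is real if and
only if $x$ is. In that case $\mathcal Q$ has there the sign of $Q_i(x)$. This is
rule (a).

Otherwise $x$ is a simple root of a row $a_j$ at a cut. Write
$\mathcal D=Ub_j^2-\varepsilon V$, where
$$\begin{array}{llll}
j=2: & \varepsilon=\beta, & U=b_1^2-4\alpha b_2, &
V=4b_1^3b_3-18\alpha b_1b_2b_3+27\alpha^2\beta b_3^2,\\[.5ex]
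j=1: & \varepsilon=\alpha, & U=b_2^2-4\beta b_1b_3, &
V=4b_2^3-18\beta b_1b_2b_3+27\alpha\beta^2b_3^2 .
\end{array}$$
As $(X,t)\to(x,0)$, we have $\varepsilon\to0$, and $(U,V)$ tends to the value at
$x$ of $(a_1^2,4a_1^3a_3)$ if $j=2$, and of $(a_2^2,4a_2^3)$ if $j=1$. By $(*)$
the limits of $U$ and $V$ are nonzero. On a small disk around $x$, the equation
$\mathcal D=0$ therefore splits into the two equations
$$b_j=\pm\sqrt{\varepsilon V/U}.$$
By Rouch\'e's theorem each has exactly one solution for small $t$, and the two
solutions are distinct because $\varepsilon V\neq0$. They are real if $x$ is real
and the limit of $V$ is positive, and they are non-real otherwise. This is the
condition in rules (b) and (c).

Suppose that they are real. If $j=2$, then $\mathcal Q$ tends to $2a_1(x)^3$ at
both, which gives the signs of rule (b). If $j=1$, we substitute
$\alpha=b_1^2U/V$ and find that at both solutions
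$$\mathcal Q=b_1^3\Big(2-9b_2\frac UV+27\beta b_1b_3\frac{U^2}{V^2}\Big)
=b_1^3\Big(-\frac14+o(1)\Big).$$
Let $\sigma$ be the sign of $a_1'(x)$. As $b_1$ is monotone near $x$, it has sign
$-\sigma$ at the left solution and $\sigma$ at the right one. This gives the
signs of rule (c).

\textit{Step 3 : counting.} Put $N_i=2g_i(2)+2g_i(1)$. We claim that $D_i$ has
degree $N_i$ and vanishes to order $N_{i-1}$ at $0$.

Write $w_i=(w',w'')$. Since $\deg a_j\le g_i(3-j)$, the limit of the term of
$\mathcal D$ containing $\alpha^e\beta^f$ has degree at most $N_i-ew'-fw''$. We
apply Lemma~\ref{signs}(i). If $\gamma_i$ has a vertex at height $2$, then
$\alpha\to0$ or $w'>0$. If it has none, then $\alpha=1$ and $w'=0$. The same
holds for $\beta$ and $w''$ at height $1$.

So $\deg D_i\le N_i$, and the coefficient of $X^{N_i}$ is obtained from the
formula for $\mathcal D$ as follows. Replace $b_j$ by the coefficient lying on
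$\gamma_i$ at height $3-j$ (zero if this is not a lattice point). Replace each of
$\alpha$ and $\beta$ by $0$ or $1$, according to whether or not $\gamma_i$ has a
vertex at the corresponding height. By the factorizations of Step 1, the result
is the product of the discriminants of the edges of $\gamma_i$, taken at $X=1$,
and of the squares of the coefficients at its vertices of height $1$ or $2$. It
is nonzero by (1). The same argument for $\gamma_{i-1}$, with the inequalities
reversed, gives the order at $0$.

Thus Step 2 provides $N_i-N_{i-1}$ distinct roots of the discriminant $D$ of
$F_t$, with moduli of order $t^{-T_i}$. As $T_1<\dots<T_k$, we obtain altogether
$N_k-N_0=6n$ distinct roots. These are all the roots of $D$, so the curve is
$\mathcal L$-nonsingular. The real roots come in the order of
Definition~\ref{defarray}. Finally, $D$ has even degree $6n$, and its leading
coefficient has the sign of that of $D_k$, which is $\sigma_0$.\findemo

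\textit{Proof of Theorem \ref{main} : }Proposition~\ref{repair} replaces the
patchwork by one with the same degree and the same sign array, whose sweep has a
walk by Lemma~\ref{walk}. Apply Proposition~\ref{realize} to it.\findemo

\textit{Proof of Theorem \ref{charts} : }The classical Viro theorem
(\cite[Section 4]{V2}) states that if a convex patchwork $\Pi'$ satisfies (1),
then $Ch(\Pi')$ is isotopic to the chart of a real polynomial with Newton polygon
$\Delta$. Apply it to the patchwork $\Pi'$ of Proposition~\ref{repair}.\findemo

\section{Remark on the scope of the method}\label{last}

Our modification moves the roots of $a_3$, that is, the intersection points of
the curve with the axis $\{Y=0\}$. The sign array does not record these points,
and the isotopy of Theorem~\ref{charts}, here as in \cite{BB}, is not required to
preserve this axis. If some sweep has no flared run, then nothing has to be
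moved: by Lemmas \ref{lift} and \ref{walk}, the subdivision is already convex.

The degree in $Y$ is essential in Lemma~\ref{walk}. A proper face of a quadrant
has dimension at most one, so partial walks can always be matched by a dilation.
In degree $d\ge4$ the walk would take place in $\RR_{\ge0}^{d-1}$, where this
fails. The examples of \cite{BB2} show that Theorem~\ref{main} itself does not
extend to arbitrary degree.

\small
\begin{thebibliography}{NSV02}

\bibitem[BB06]{BB}
B.~Bertrand and E.~Brugall\'e.
A Viro theorem without convexity hypothesis for trigonal curves.
\textit{Int. Math. Res. Not.}, 2006, Art. ID 87604, 1--33.
Numbering and wording refer to arXiv:math/0602198.

\bibitem[BB08]{BB2}
B.~Bertrand and E.~Brugall\'e.
A nonalgebraic patchwork.
\textit{Math. Z.}, 259(3):481--486, 2008.

\bibitem[DW98]{DW}
J.~A.~De Loera and F.~J.~Wicklin.
On the need of convexity in patchworking.
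\textit{Adv. in Appl. Math.}, 20:188--219, 1998.

\bibitem[IS02]{IS}
I.~Itenberg and E.~Shustin.
Combinatorial patchworking of real pseudo-holomorphic curves.
\textit{Turkish J. Math.}, 26:27--51, 2002.

\bibitem[LdM]{Lop}
L.~L\'opez de Medrano.
Doctoral thesis on the total curvature of real algebraic hypersurfaces and
patchworking, Universit\'e Paris 7. Cited after \cite{BB}.

\bibitem[Mik05]{Mi}
G.~Mikhalkin.
Enumerative tropical algebraic geometry in $\RR^2$.
\textit{J. Amer. Math. Soc.}, 18:313--377, 2005.

\bibitem[NSV02]{NSV}
S.~Natanzon, B.~Shapiro and A.~Vainshtein.
Topological classification of generic real rational functions.
\textit{J. Knot Theory Ramifications}, 11:1063--1075, 2002.

\bibitem[Ore03]{O1}
S.~Yu.~Orevkov.
Riemann existence theorem and construction of real algebraic curves.
\textit{Ann. Fac. Sci. Toulouse Math. (6)}, 12:517--531, 2003.

\bibitem[Ore26]{O2}
S.~Yu.~Orevkov.
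On arrangements of plane real quartics with respect to three lines.
arXiv:2607.19457, 2026.

\bibitem[Vir84]{V1}
O.~Ya.~Viro.
Gluing of plane real algebraic curves and constructions of curves of degrees 6
and 7. In \textit{Topology (Leningrad, 1982)}, Lecture Notes in Math. 1060,
187--200. Springer, 1984.

\bibitem[Vir06]{V2}
O.~Ya.~Viro.
Patchworking real algebraic varieties.
arXiv:math/0611382, 2006.

\end{thebibliography}

\end{document}
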